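# A short proof of the Gaussian approximation for the averaged modulus wavelet transform, with exponential rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Sheu and Wu proved a quantitative central limit theorem for moving averages, over windows of length $2^J$, of powers and logarithms of the modulus of the analytic wavelet transform of a stationary Gaussian process. We give a short, self-contained proof based on Gaussian integration by parts in finite dimensions. It uses no Malliavin calculus, multiple Wiener integrals, contractions or combinatorial identities. It also gives more: the error is exponentially small in $J$ in every case, whereas the known bound is a power of $J$ unless the exponent is an even integer.

## 1. Introduction

### Setting

Let $W$ be a complex Gaussian white noise on $\mathbb R$ with $W(-E)=\overline{W(E)}$. Let
$$X(s)=\mu+\int e^{is\lambda}\sqrt{f_X(\lambda)}\,W(d\lambda)$$
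be a real stationary Gaussian process with even spectral density $f_X\in L^1$. Let $\psi\in L^1\cap L^2$ be an analytic wavelet with real part $\psi_R$, so that $\widehat\psi=2\widehat{\psi_R}\,\mathbf 1_{(0,\infty)}$. Here $\widehat\psi(\lambda)=\int e^{-is\lambda}\psi(s)\,ds$. Put $\psi_j(s)=2^{-j}\psi(2^{-j}s)$, and let $\phi$ be a real averaging window. We assume that, for some $\alpha>0$ and $0<\beta\le1$,
$$f_X(\lambda)\le C|\lambda|^{\beta-1},\qquad |\widehat{\psi_R}(\lambda)|\le C|\lambda|^{\alpha},\qquad 2\alpha+\beta\ge1,\qquad \phi\in L^2\cap L^\infty. \tag{H}$$
The hypotheses of [LSW, Theorem 2], which include $\widehat\phi\in L^1\cap L^2$, imply (H).

Let $A(r)=r^\nu$ with $\nu>0$, or $A(r)=\ln r$, in which case we set $\nu=0$. Fix $j_1,\dots,j_d\in\mathbb Z$ and $t_1,\dots,t_d\in\mathbb R$. As in [LSW], the variances
$$\sigma_m^2=\int|\widehat{\psi_R}(2^{j_m}\lambda)|^2f_X(\lambda)\,d\lambda$$
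are taken to be nonzero. Put $T=2^J$ and
$$U_m(s)=A\big(|X\star\psi_{j_m}(s)|\big),\qquad F_m=T^{-1/2}\int\phi(t_m-s/T)\,\big(U_m(s)-\mathbb EU_m(s)\big)\,ds .$$
Thus $F_m$ is the moving average $S_J^A[j_m]X(2^Jt_m)$ of [LSW], centered and multiplied by $2^{J/2}$. We use measurable versions of all processes. If $\phi\notin L^1$, the integral is a mean-square limit (see Step 2 of Section 3).

Let $\mathcal H_2$ be the set of $h\in C^1(\mathbb R^d)$ such that $|h|\le1$ and each $\partial_mh$ is bounded by $1$ and $1$-Lipschitz. For a square-integrable random vector $Y$, let $N_Y$ be a centered Gaussian vector with the covariance of $Y$, and put
$$D(Y)=\sup_{h\in\mathcal H_2}\big|\mathbb Eh(Y-\mathbb EY)-\mathbb Eh(N_Y)\big| .$$
Then $D(F)$ is the smooth Wasserstein distance between $F=(F_1,\dots,F_d)$ and $N_F$.

### Previous results

The main theorem of Liu, Sheu and Wu [LSW, Theorem 2] identifies the limiting covariance of $F$ and states that, for every $\varepsilon>0$,
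$$D(F)=\begin{cases}O(2^{-J/2}),&\nu\in\{2,4,6,\dots\},\\ O(J^{-\nu/2-1/4+\varepsilon}),&\text{all other }\nu>0,\\ O(J^{-1/4}),&A=\ln .\end{cases}\tag{1}$$
Theirs is the only proof I know. It first computes the Wiener chaos expansion of $U_m$, using a combinatorial identity for sums of signs over permutations. It then truncates the expansion, applies the Malliavin–Stein bound, estimates every contraction of the kernels, and sums the resulting binomial expressions. The bound for truncation at order $K$ contains a factor $3^K$. This forces $K=O(J)$ and causes the slow rates in (1).

There are also general rates for nonlinear functionals of stationary Gaussian processes. For $C^2$ nonlinearities, Nourdin, Peccati and Reinert [NPR] obtain $T^{-1/4}$ when the covariance is integrable, and Vidotto [V] obtains $T^{-1/2}$ when the moving-average kernel is integrable. The discrete-time bounds of [NPY, NNP] need less smoothness but involve $\ell^b$ norms of the covariance with $b<2$. Hypothesis (H) provides no such decay assumption. What it provides is a bounded spectral density for the wavelet coefficients, and we use this directly.

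### The result

**Theorem.** *Assume* (H). *There is a constant $C$, independent of $J$ and of $t_1,\dots,t_d$, such that for all $J\ge0$*
$$D(F)\le C\,2^{-\gamma J},\qquad \gamma=\begin{cases}\dfrac12,&\nu\ge2,\\[2mm] \dfrac{\nu+1}{10-2\nu},&0\le\nu<2.\end{cases}\tag{2}$$
*Moreover, with $\kappa_{mn}=\frac1{2\pi}\int\operatorname{Cov}(U_m(\tau),U_n(0))\,d\tau$,*
$$\lim_{J\to\infty}\mathbb E[F_mF_n]=\kappa_{mn}\int e^{i\lambda(t_m-t_n)}|\widehat\phi(\lambda)|^2\,d\lambda .\tag{3}$$

This contains [LSW, Theorem 2] in full. For the modulus ($\nu=1$) the rate improves from $J^{-3/4+\varepsilon}$ to $2^{-J/4}$. For the logarithm it improves from $J^{-1/4}$ to $2^{-J/10}$. I do not claim that the exponents for $\nu<2$ are optimal.

**What is new, and what is borrowed.** The method is Chatterjee's second-order Poincaré inequality [C], developed further in [NPR]. As in [V], we keep the Hessian and the gradient together rather than separating them by an operator norm. The new step is the Proposition in Section 3, where one Hessian inequality, used twice, replaces all the contraction estimates. The singularity of $A(|z|)$ is then rounded off by scaling, so no expansion coefficient is ever computed. The lemmas of Section 2 are known, and we include their proofs.

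Section 4, which is not needed for the Theorem, recovers the Kolmogorov bound and the chaos expansion of [LSW].

**Notation.** We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. The letter $\zeta$ denotes a standard Gaussian vector in $\mathbb R^2$. The class $C^j_{\rm pol}$ consists of the $C^j$ functions whose derivatives of order at most $j$ have at most polynomial growth.

## 2. Three standard lemmas

We use two textbook facts, both found in [NP, Chapters 1–2].

* Gaussian integration by parts: $\mathbb E[N_mu(N)]=\sum_n\mathbb E[N_mN_n]\,\mathbb E\,\partial_nu(N)$ for a centered Gaussian vector $N$ and $u\in C^1_{\rm pol}$.
* The normalized Hermite polynomials $e_i=H_i/\sqrt{i!}$ form an orthonormal basis for the standard Gaussian measure. For jointly Gaussian standard variables $x,y$ with correlation $r$, one has $\mathbb E[e_i(x)e_j(y)]=\delta_{ij}r^i$.

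**Lemma 1.** *For square-integrable random vectors $Y,Y'$ in $\mathbb R^d$,*
$$|D(Y)-D(Y')|\le2\sum_m\operatorname{Var}(Y_m-Y'_m)^{1/2}.$$

*Proof.* Center both vectors, and let $(N,N')$ be centered Gaussian with the covariance of $(Y,Y')$. For $h\in\mathcal H_2$, both $\mathbb E|h(Y)-h(Y')|$ and $\mathbb E|h(N)-h(N')|$ are at most $\sum_m\|Y_m-Y'_m\|_2$. ∎

The upper bound in the next lemma is a form of Arcones' inequality [A].

**Lemma 2.** *Let $\zeta,\zeta'$ be jointly Gaussian, each standard in $\mathbb R^2$, and let $\rho=\mathbb E[\zeta\zeta'^{\top}]$. If $g$ is radial and $\mathbb Eg(\zeta)^2<\infty$, then*
$$0\le\operatorname{Cov}(g(\zeta),g(\zeta'))\le|\rho|^2\operatorname{Var}g(\zeta).$$
*The covariance is positive if $\rho$ is invertible and $\operatorname{Var}g(\zeta)>0$.*

*Proof.* Since $g$ is radial, we may apply separate orthogonal maps to $\zeta$ and $\zeta'$. By the singular value decomposition we may therefore assume that $\rho=\operatorname{diag}(r_1,r_2)$ with $0\le r_i\le|\rho|\le1$. Expand $g=\sum c_{ij}\,e_i\otimes e_j$. Since $g$ is even, $c_{10}=c_{01}=0$. Hence the covariance is $\sum_{i+j\ge2}c_{ij}^2r_1^ir_2^j$, and the variance is $\sum_{i+j\ge2}c_{ij}^2$. ∎

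In Lemma 3, part (a) is the Gaussian covariance identity, part (b) is the Poincaré inequality as in [NPR], and part (c) combines the arguments of [C] and [NP, Theorem 6.1.2].

**Lemma 3.** *Let $\xi,\xi'$ be independent standard Gaussian vectors in $\mathbb R^k$, and let $\eta_\theta=\xi\cos\theta+\xi'\sin\theta$.*

*(a) For $u,w\in C^1_{\rm pol}$,*
$$\operatorname{Cov}(u(\xi),w(\xi))=\int_0^{\pi/2}\mathbb E[\nabla u(\xi)\cdot\nabla w(\eta_\theta)]\sin\theta\,d\theta .$$

*(b) If $u\in C^1_{\rm pol}$, $\mathbb Eu(\xi)=0$ and $p\in\{2,4\}$, then $\|u(\xi)\|_p^2\le(p-1)\|\nabla u(\xi)\|_p^2$.*

*(c) If $G=(G_1,\dots,G_d)$ with each $G_m\in C^2_{\rm pol}$, then*
$$D(G(\xi))\le\sup_\theta\sum_{m,n}\big\|\nabla^2G_m(\xi)\,\nabla G_n(\eta_\theta)\big\|_2 .$$

*Proof.* (a) The derivative $\dot\eta_\theta=-\xi\sin\theta+\xi'\cos\theta$ is standard Gaussian and independent of $\eta_\theta$. Also $\xi=\eta_\theta\cos\theta-\dot\eta_\theta\sin\theta$. Integration by parts in $\dot\eta_\theta$ gives
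$$\frac d{d\theta}\mathbb E[u(\xi)w(\eta_\theta)]=\mathbb E[u(\xi)\,\dot\eta_\theta\cdot\nabla w(\eta_\theta)]=-\sin\theta\;\mathbb E[\nabla u(\xi)\cdot\nabla w(\eta_\theta)] .$$
Now integrate over $[0,\pi/2]$.

(b) The measure $\sin\theta\,d\theta$ on $[0,\pi/2]$ has mass one. By (a) and Hölder's inequality,
$$\|u(\xi)\|_p^p=\operatorname{Cov}\big(u(\xi)^{p-1},u(\xi)\big)\le(p-1)\,\|u(\xi)\|_p^{p-2}\,\|\nabla u(\xi)\|_p^2 .$$

(c) We may assume that $\mathbb EG(\xi)=0$. By mollification it suffices to treat smooth $h\in\mathcal H_2$, and these satisfy $|\partial_{mn}h|\le1$. Take $N=N_{G(\xi)}$ independent of $(\xi,\xi')$, and put
$$Y_t=\sqrt t\,G(\xi)+\sqrt{1-t}\,N,\qquad \Gamma^\theta_{mn}=\nabla G_n(\xi)\cdot\nabla G_m(\eta_\theta).$$
Part (a), applied with $N$ fixed, and integration by parts in $N$ give respectively
$$\mathbb E[G_m(\xi)\,\partial_mh(Y_t)]=\sqrt t\,\sum_n\int_0^{\pi/2}\mathbb E[\partial_{mn}h(Y_t)\,\Gamma^\theta_{mn}]\sin\theta\,d\theta,$$
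$$\mathbb E[N_m\,\partial_mh(Y_t)]=\sqrt{1-t}\,\sum_n\mathbb E[N_mN_n]\;\mathbb E\,\partial_{mn}h(Y_t).$$
By (a) again, $\mathbb E[N_mN_n]=\int_0^{\pi/2}\mathbb E\Gamma^\theta_{mn}\sin\theta\,d\theta$. Hence, for $0<t<1$,
$$\frac d{dt}\mathbb Eh(Y_t)=\frac12\sum_{m,n}\int_0^{\pi/2}\mathbb E\big[\partial_{mn}h(Y_t)\,(\Gamma^\theta_{mn}-\mathbb E\Gamma^\theta_{mn})\big]\sin\theta\,d\theta .$$
It follows that $D(G(\xi))\le\frac12\sup_\theta\sum_{m,n}\operatorname{Var}(\Gamma^\theta_{mn})^{1/2}$. Part (b), with $p=2$ and the Gaussian vector $(\xi,\xi')\in\mathbb R^{2k}$, gives
$$\operatorname{Var}(\Gamma^\theta_{mn})^{1/2}\le\|\nabla^2G_n(\xi)\nabla G_m(\eta_\theta)\|_2+\|\nabla^2G_m(\eta_\theta)\nabla G_n(\xi)\|_2 .$$
Since $(\xi,\eta_\theta)$ and $(\eta_\theta,\xi)$ have the same law, summing over $m,n$ proves (c). ∎

## 3. Proof of the Theorem

### Step 1. Two properties of the wavelet coefficients

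Identify $\mathbb C$ with $\mathbb R^2$ and consider the jointly stationary Gaussian processes
$$Z_m(s)=\sigma_m^{-1}X\star\psi_{j_m}(s)=\int e^{is\lambda}b_m(\lambda)\,W(d\lambda),\qquad b_m(\lambda)=\sigma_m^{-1}\widehat\psi(2^{j_m}\lambda)\sqrt{f_X(\lambda)} .$$
Recall that $\mathbb E[\int b\,dW\int y\,dW]=\int b(\lambda)y(-\lambda)\,d\lambda$. The function $b_m$ vanishes on $(-\infty,0)$ and $\int|b_m|^2=2$. So $\mathbb EZ_m(s)^2=0$ and $\mathbb E|Z_m(s)|^2=2$. In other words, *each $Z_m(s)$ is standard Gaussian in $\mathbb R^2$.*

The function $b_m$ is also bounded. For $|\lambda|\le1$, (H) gives $|b_m(\lambda)|^2\le C|\lambda|^{2\alpha+\beta-1}\le C$. For $|\lambda|\ge1$, $f_X$ is bounded by (H), and $\widehat\psi$ is bounded because $\psi\in L^1$.

Let $\mathcal G$ be the separable Hilbert space of real Gaussian variables $Y=\int y\,dW$, where $y\in L^2$ and $y(-\lambda)=\overline{y(\lambda)}$. It contains both coordinates of every $Z_m(s)$. Since $\mathbb E[Z_m(s)Y]=\int e^{is\lambda}b_m(\lambda)\overline{y(\lambda)}\,d\lambda$, Plancherel's theorem gives
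$$\int\big|\mathbb E[Z_m(s)Y]\big|^2ds\le M^2\,\mathbb EY^2\quad(Y\in\mathcal G),\qquad M^2=2\pi\max_m\|b_m\|_{L^\infty}^2 .\tag{4}$$

For a radial function $g$ with $\mathbb Eg(\zeta)^2<\infty$, define the vector $V(g)$ by
$$V_m(g)=\int a_m(s)\,\big(g(Z_m(s))-\mathbb Eg(\zeta)\big)\,ds,\qquad a_m(s)=\sigma_m^\nu\,T^{-1/2}\phi(t_m-s/T).$$
Then $F=V(g_*)$ with $g_*(z)=A(|z|)$, and
$$\|a_m\|_{L^2}\le C,\qquad\|a_m\|_{L^\infty}\le CT^{-1/2}.\tag{5}$$

### Step 2. Second moments

Apply (4) with $Y$ equal to each coordinate of $Z_n(0)$. This gives $\int|\mathbb E[Z_m(\tau)Z_n(0)^\top]|^2d\tau\le2M^2$. By Lemma 2,
$$\int\big|\operatorname{Cov}\big(g(Z_m(\tau)),g(Z_n(0))\big)\big|\,d\tau\le2M^2\operatorname{Var}g(\zeta).\tag{6}$$
Write $\|V_m(g)\|_2^2$ as a double integral and use $2|a_m(s)a_m(s')|\le a_m(s)^2+a_m(s')^2$. We get
$$\|V_m(g)\|_2^2\le2M^2\,\|a_m\|_{L^2}^2\operatorname{Var}g(\zeta).\tag{7}$$
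This computation is valid for any weight $a_m\in L^1\cap L^2$. It shows that for any $a_m\in L^2$ the integral $V_m(g)$ exists as the mean-square limit of the integrals over $[-R,R]$, and still satisfies (7).

A change of variables gives
$$\mathbb E[F_mF_n]=\int\operatorname{Cov}(U_m(\tau),U_n(0))\;\Phi(t_m-t_n-\tau/T)\,d\tau,$$
where
$$\Phi(x)=\int\phi(x+y)\phi(y)\,dy=\frac1{2\pi}\int e^{i\lambda x}|\widehat\phi(\lambda)|^2d\lambda .$$
The function $\Phi$ is bounded and continuous. So (6) and dominated convergence prove (3).

### Step 3. Smooth nonlinearities

**Proposition.** *Let $g\in C^2_{\rm pol}(\mathbb R^2)$ be radial, and put $K(g)=\big\|\sup_{|z|\le|\zeta|}|\nabla^2g(z)|\big\|_4$. For any real weights $a_1,\dots,a_d\in L^2\cap L^\infty$,*
$$D(V(g))\le\sqrt6\,M^3K(g)^2\sum_{m,n}\|a_m\|_{L^2}\|a_n\|_{L^\infty}.$$

*Proof.* Write $K=K(g)$. By (7) and Lemma 1, we may assume that the weights have compact support.

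*Reduction to finite dimensions.* Let $\xi_1,\xi_2,\dots$ be an orthonormal basis of $\mathcal G$. Put $\xi=(\xi_1,\dots,\xi_k)$ and
$$B_m(s)=\mathbb E[Z_m(s)\xi^\top]\in\mathbb R^{2\times k},\qquad G_m(x)=\int a_m(s)\,g(B_m(s)x)\,ds\quad(x\in\mathbb R^k).$$
The vector $B_m(s)\xi$ is the coordinatewise orthogonal projection of $Z_m(s)$ onto the span of $\xi_1,\dots,\xi_k$. Hence $|B_m(s)|\le1$, and $G_m$ is an even function in $C^2_{\rm pol}$.

As $k\to\infty$, the Gaussian vector $B_m(s)\xi-Z_m(s)$ tends to $0$ in every $L^p$ with $p<\infty$. Since $\nabla g$ grows polynomially, $\|g(B_m(s)\xi)-g(Z_m(s))\|_2$ tends to $0$ for each $s$, and it is bounded uniformly in $s$ and $k$. Therefore $G_m(\xi)-\mathbb EG_m(\xi)\to V_m(g)$ in $L^2$. By Lemma 1, it suffices to prove the stated bound for $D(G(\xi))$, for each $k$.

The vector $B_m(s)\xi$ has the law of $(B_m(s)B_m(s)^\top)^{1/2}\zeta$, whose length is at most $|\zeta|$. Thus
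$$\|\nabla^2g(B_m(s)\xi)\|_4\le K.\tag{8}$$

*The Hessian inequality.* Taking $Y=v\cdot\xi$ in (4) gives
$$\int|B_m(s)v|^2ds\le M^2|v|^2\qquad(v\in\mathbb R^k).\tag{9}$$
So the map $v\mapsto B_m(\cdot)v$ from $\mathbb R^k$ to $L^2(\mathbb R;\mathbb R^2)$ has norm at most $M$. The same is then true of its adjoint $w\mapsto\int B_m(s)^\top w(s)\,ds$. Since
$$\nabla^2G_m(x)\,v=\int B_m(s)^\top\big[a_m(s)\,\nabla^2g(B_m(s)x)\,B_m(s)v\big]\,ds,$$
we obtain, for all $x,v\in\mathbb R^k$,
$$|\nabla^2G_m(x)\,v|^2\le M^2\int a_m(s)^2\,|\nabla^2g(B_m(s)x)|^2\,|B_m(s)v|^2\,ds .\tag{10}$$

*First use of* (10): *a fixed vector $v$.* Take $x=\xi$ and the index $n$. Minkowski's inequality in $L^2(\Omega)$, together with (8) and (9), gives
$$\|\nabla^2G_n(\xi)\,v\|_4^2\le M^4K^2\|a_n\|_{L^\infty}^2|v|^2 .$$
The function $x\mapsto v\cdot\nabla G_n(x)$ is odd, so it has Gaussian mean zero. Its gradient is $\nabla^2G_n(x)v$. Lemma 3(b) with $p=4$ therefore gives
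$$\|v\cdot\nabla G_n(\xi)\|_4^2\le3M^4K^2\|a_n\|_{L^\infty}^2|v|^2 .$$
Apply this to the two rows of $B_m(s)$, each of length at most $1$. Since $\eta_\theta$ has the law of $\xi$,
$$\|B_m(s)\nabla G_n(\eta_\theta)\|_4^2\le6M^4K^2\|a_n\|_{L^\infty}^2 .\tag{11}$$

*Second use of* (10): $v=\nabla G_n(\eta_\theta)$. Take $x=\xi$ and take expectations. The Cauchy–Schwarz inequality, (8) and (11) give
$$\|\nabla^2G_m(\xi)\nabla G_n(\eta_\theta)\|_2^2\le M^2\,\|a_m\|_{L^2}^2\,K^2\cdot6M^4K^2\|a_n\|_{L^\infty}^2 .$$
Lemma 3(c) completes the proof. ∎

For our weights, the Proposition and (5) give
$$D(V(g))\le C\,K(g)^2\,T^{-1/2}.\tag{12}$$
If $\nu\ge2$, then $g_*(z)=|z|^\nu$ lies in $C^2_{\rm pol}$, and (12) proves (2).

### Step 4. Rounding off the singularity

Let $0\le\nu<2$. Fix a smooth radial function $g_1$ that equals $g_*$ outside the unit disc. Its Hessian is bounded, because $|\nabla^2g_*(z)|\le C|z|^{\nu-2}$. Also $g_*-g_1\in L^2(\mathbb R^2,dz)$. For $\delta>0$ put
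$$g_\delta(z)=\delta^\nu g_1(z/\delta)\quad\text{if }\nu>0,\qquad g_\delta(z)=g_1(z/\delta)+\ln\delta\quad\text{if }\nu=0 .$$
In both cases $(g_*-g_\delta)(z)=\delta^\nu(g_*-g_1)(z/\delta)$. Since $\zeta$ has a bounded density on $\mathbb R^2$, scaling gives
$$\|(g_*-g_\delta)(\zeta)\|_2\le C\delta^{\nu+1},\qquad K(g_\delta)\le C\delta^{\nu-2}.$$
We have $F-V(g_\delta)=V(g_*-g_\delta)$. So Lemma 1, (7) and (12) give
$$D(F)\le C\big(\delta^{\nu+1}+\delta^{2\nu-4}\,T^{-1/2}\big).$$
The choice $\delta=T^{-1/(10-2\nu)}$ makes both terms equal to $T^{-\gamma}$. This proves (2) and completes the proof of the Theorem. ∎

## 4. Two complements

### The Kolmogorov distance

The usual smoothing argument gives the following strengthening of [LSW, Corollary 2]. Inequalities between vectors are coordinatewise.

**Corollary.** *Under* (H), $\ \sup_{z\in\mathbb R^d}|\mathbb P(F\le z)-\mathbb P(N_F\le z)|=O(2^{-\gamma J/3})$.

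*Proof.* We may assume that $\phi\ne0$. The matrix $\mathbb E[Z_m(\tau)Z_m(0)^\top]$ tends to the identity as $\tau\to0$, so Lemma 2 gives $\kappa_{mm}>0$. By (3), the coordinates of $N_F$ have uniformly bounded densities for large $J$.

For $0<\varepsilon\le1$, a product of rescaled smooth cutoffs gives a function $h$ with
$$\mathbf 1_{\{x\le z\}}\le h(x)\le\mathbf 1_{\{x\le z+(\varepsilon,\dots,\varepsilon)\}},\qquad c_d\,\varepsilon^2h\in\mathcal H_2,$$
where $c_d>0$ depends only on $d$. Hence
$$\mathbb P(F\le z)-\mathbb P(N_F\le z)\le C\big(\varepsilon^{-2}D(F)+\varepsilon\big).$$
The cutoff at $z-(\varepsilon,\dots,\varepsilon)$ bounds the opposite difference in the same way. Take $\varepsilon=2^{-\gamma J/3}$. ∎

### The chaos expansion

The expansion in [LSW, Theorem 1] also has a short proof without combinatorics. It does not need the condition $2\alpha+\beta\ge1$.

Let $I_\ell$ denote the $\ell$-fold Wiener–Itô integral. We use that integrals of different orders are orthogonal. We also use Itô's formula $H_\ell(I_1(y))=I_\ell(y^{\otimes\ell})$, valid when $\|y\|_{L^2}=1$ and $y(-\lambda)=\overline{y(\lambda)}$. Both facts are in [M, Chapter 4]. The connection with Laguerre polynomials is classical in the theory of complex multiple integrals [I], and angular averages of Hermite polynomials also appear in [LSW].

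Fix $m$ and $s$, and put
$$q(\lambda)=\sigma_m^{-1}e^{is\lambda}\widehat{\psi_R}(2^{j_m}\lambda)\sqrt{f_X(\lambda)},\qquad c_{A,k}=\int_0^\infty A(\sqrt{2u})L_k(u)e^{-u}\,du .$$
Here $L_k$ is the Laguerre polynomial, with leading coefficient $(-1)^k/k!$. These polynomials form an orthonormal basis of $L^2((0,\infty),e^{-u}du)$. Let $\Lambda_k\subset\mathbb R^{2k}$ be the set of points with exactly $k$ negative coordinates. The expansion states that, in $L^2(\Omega)$,
$$U_m(s)=\mathbb EU_m(s)+\sigma_m^\nu\sum_{k\ge1}\frac{(-2)^kk!}{(2k)!}\,c_{A,k}\;I_{2k}\big(q^{\otimes2k}\mathbf 1_{\Lambda_k}\big).\tag{13}$$
The mean is $\sigma_m^\nu c_{A,0}$ if $\nu>0$, and $c_{A,0}+\ln\sigma_m$ if $\nu=0$.

*Proof.* Write $Z=Z_m(s)=I_1(2q\mathbf 1_{(0,\infty)})$. Then $\overline Z=I_1(2q\mathbf 1_{(-\infty,0)})$, and so $\operatorname{Re}(e^{i\theta}Z)=I_1(e^{i\theta\operatorname{sgn}\lambda}q)$. Itô's formula gives
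$$H_{2k}\big(\operatorname{Re}(e^{i\theta}Z)\big)=I_{2k}\big(e^{i\theta(\operatorname{sgn}\lambda_1+\dots+\operatorname{sgn}\lambda_{2k})}\,q^{\otimes2k}\big).$$
Both sides are trigonometric polynomials in $\theta$. Averaging over $\theta$ yields
$$\frac1{2\pi}\int_0^{2\pi}H_{2k}(|Z|\cos\theta)\,d\theta=I_{2k}\big(q^{\otimes2k}\mathbf 1_{\Lambda_k}\big).$$
The left side is a polynomial $P_k$ of degree $k$ in the standard exponential variable $R=|Z|^2/2$. Its leading coefficient is $2^{-k}\binom{2k}k$. The right side shows that the variables $P_k(R)$, $k\ge0$, are orthogonal. So $P_k$ is a multiple of $L_k$, and comparing leading coefficients gives
$$L_k=\frac{(-2)^kk!}{(2k)!}\,P_k .$$
Substituting this into $A(|Z|)=\sum_{k\ge0}c_{A,k}L_k(R)$ proves (13) and the formula for the mean. ∎
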